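# Smart Choices: Completeness with Probabilities, and Limits at Higher Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadi and Plotkin gave selection monad semantics for two higher-order languages whose choices are resolved by maximizing rewards. The second language also has probabilistic choice. They left open the completeness of equational reasoning for that language, and full abstraction beyond products of base types. We answer both questions.

For the probabilistic language, their three axiom systems are complete at types of order 0 whenever they are sound. We identify the reward structures for which they are sound, and give complete systems for all remaining real-valued ones. In each case canonical forms, provability, denotations and observations determine the same equivalence.

For both languages, full abstraction fails at every type of positive order. No effective proof system captures observational equivalence at all types: the equivalence is not recursively enumerable at a type of order 1 in the first language, nor at a type of order 2 in the second with the usual real rewards.

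## 1. Introduction

A program may describe its alternatives and their rewards, and leave the decisions to an optimizer. Abadi and Plotkin [AP23] studied this style of programming in two call-by-value λ-calculi. The first has a choice $M\mathbin{\mathsf{or}}N$ and an operation $c\cdot M$ that collects a reward. The second adds probabilistic choice $M+_pN$. Choices maximize the expected reward of the whole execution, with ties going to the left. The denotational semantics use the selection monad [EO10], augmented by an auxiliary monad.

For the first language, they proved that four relations coincide on programs of order 0: equality of canonical forms, provable equality, denotational equality, and observational equivalence. For the second, they proved full abstraction at order 0 when every reward is named by a constant, and completeness for assertions of purity. They posed equational completeness for the second language, and full abstraction at other types, as open problems. Later work has considered learning through effect handlers [DGG22] and programmer-defined selection [PX25]. To our knowledge, neither problem has been resolved.

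The difficulty with probabilities comes from ties. Let $m=\mathsf{tt}+_{1/2}\mathsf{ff}$, and consider
$$\mathsf{tt}\mathbin{\mathsf{or}}m\mathbin{\mathsf{or}}\mathsf{ff}\qquad\text{and}\qquad m\mathbin{\mathsf{or}}\mathsf{tt}\mathbin{\mathsf{or}}\mathsf{ff}.$$
In the first program $m$ is never selected. In the second it is selected exactly when the two booleans lead to equal rewards, and its presence makes the order of the other two alternatives irrelevant. So the convex hull of the alternatives does not determine a program. One must also know which alternative comes first on each face of the hull.

We prove that the axioms of [AP23] account for all this information. Our main result, Theorem 4.5, extends the four-way equivalence to the probabilistic language, for each of its three semantics, without assuming that all rewards have names. It uses the original axioms for *additive* reward structures, which are exactly those for which these axioms are sound. With two replacement schemas it covers every other reward structure carried by a real interval. No single system works for all reward structures (Proposition 4.6).

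One would like the same theorem at all types, but it is false. The selection monad semantics is fully abstract at a type exactly when that type has order 0 (Theorem 5.3). Further, no effective choice of axioms gives completeness for observational equivalence at higher types. In the first language this already happens at order 1, for every reward structure (Theorem 5.5). In the second it happens at order 1 for multiplicative rewards with their usual order, and at order 2 for the reals under addition (Theorems 5.5 and 5.6).

The closest algebraic antecedent is the presentation of convex sets of distributions by convex semilattices [BSV20]; see also [KP17]. There choice is commutative. Here it forms a left regular band, a structure familiar from the faces of hyperplane arrangements [MSS12]. Our analysis of higher-type contexts by max-plus expressions is related to weighted relational and tropical semantics [LMMP13, BP24].

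Section 2 contains the algebra we need, and Section 3 recalls the languages. Section 4 proves completeness. Section 5 treats higher types.

## 2. Ordered choice and probability

### 2.1 Convex bands

A *barycentric algebra* has operations $+_p$, for $p\in[0,1]$, satisfying
$$x+_1y=x,\qquad x+_px=x,\qquad x+_py=y+_{1-p}x,$$
$$(x+_py)+_qz=x+_{pq}\bigl(y+_{(1-p)q/(1-pq)}z\bigr)\qquad(p,q<1).$$
Its terms can be manipulated as formal convex combinations. We write $x\diamond y$ for $x+_{1/2}y$.

A *convex band* is a barycentric algebra with an associative product, written by juxtaposition, such that
$$xx=x,\qquad xyx=xy,\qquad x+_p(yz)=(x+_py)(x+_pz).$$
It follows that $+_p$ also distributes over products in its first argument.

Say that $x$ *covers* $y$ if $xy=x$. A product covers its factors and everything they cover. A factor may be inserted or deleted whenever the product to its left covers it. The first part of the next lemma is the usual convexity law of convex semilattices.

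**Lemma 2.1.** *In a convex band:*

1. *The elements covered by $x$ are closed under convex combinations.*
2. *$x(x+_sy)y=xy$ for $0\le s\le 1/2$.*
3. *$(x\diamond y)xy=(x\diamond y)yx$.*

*Proof.* (1) If $x$ covers $y$ and $z$, then $x=(xy)+_p(xz)$. The expansion of this expression has $y+_pz$ as a factor.

(2) We have $xy=(xy)+_s(xy)=x(x+_sy)(x+_{1-s}y)y$. As $s\le1-s$, the third factor is a convex combination of the first two, and can be deleted.

(3) Expanding $(xy)\diamond(yx)$ gives $(x\diamond y)xy(x\diamond y)=(x\diamond y)xy$. Expanding the equal element $(yx)\diamond(xy)$ gives $(x\diamond y)yx$. ∎

The following law is the key to completeness. It inserts a mixture between its two ingredients, even when other alternatives intervene.

**Lemma 2.2 (Insertion).** *If $b$ covers $w$ and $0<s\le1$, then $a(a+_sw)b=ab$.*

*Proof.* Put $z=a+_sw$, and suppose first that $s\ge1/2$. Set $l=azb$, $m=ab$ and $h=a(a\diamond b)$. Since
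$$(a\diamond b)(a\diamond w)=a\diamond(bw)=a\diamond b,$$
the element $h$ covers $a$ and $a\diamond w$. It therefore covers $z$ and $a\diamond z$. Distributing first in the left argument, and deleting repeated factors, we find
$$\begin{aligned}
l\diamond m&=h\,(a\diamond z)(z\diamond b)\,b,\\
m\diamond l&=a(a\diamond z)(a\diamond b)(z\diamond b)\,b,\\
l\diamond l&=a(a\diamond z)(a\diamond b)\,z\,(z\diamond b)\,b.
\end{aligned}$$
In the last line, the factors to the left of $z$ cover $a$ and $a\diamond w$, and hence $z$. So $l=l\diamond l=m\diamond l$. From the first line, using Lemma 2.1(2) twice,
$$l\diamond m=h(z\diamond b)b=hz(z\diamond b)b=hzb=hb=m.$$
As $\diamond$ is commutative, $l=m$.

Taking $b=w$ in this case, and combining it with Lemma 2.1(2), gives
$$x(x+_ty)y=xy\qquad(0\le t\le1).\tag{2.1}$$

Now suppose that the lemma holds for $s$, and let $1/2\le t\le1$. Put $z'=z+_tw=a+_{st}w$. Then $z$ is a convex combination of $a$ and $z'$, so
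$$ab=azb=azz'b=az'b,$$
by the assumption, the case already proved, and (2.1). Thus the lemma holds for $st$. Every number in $(0,1]$ is a finite product of numbers in $[1/2,1]$. ∎

### 2.2 Linear inequalities

We use the following form of Motzkin's transposition theorem (see [Sch86]).

**Lemma 2.3.** *Let $G$ be a nonzero totally ordered real vector space. Consider finitely many inequalities, each of the form $f_j(\gamma)>0$ or $f_j(\gamma)\ge0$, where $f_j(\gamma)=r_j+\sum_x\alpha_{jx}\gamma_x$, with $r_j\in G$ and real $\alpha_{jx}$. Suppose they have no solution in $G$. Then there are reals $\lambda_j\ge0$ such that $\sum_j\lambda_jf_j$ is a constant $r$, and either $r<0$, or $r=0$ and some strict inequality has a positive multiplier.*

*Proof.* Apply Fourier–Motzkin elimination. To eliminate a variable, replace its bounds by the positive combinations that pair a lower bound with an upper bound. Such a combination is strict if either bound is. As $G$ is densely ordered without endpoints, the new system is solvable exactly when the old one is. When no variables remain, some inequality is false, and its multipliers are as required. ∎

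## 3. The two languages

We recall the definitions and results that we use from [AP23].

### 3.1 Syntax and rewards

Types are built from base types, including $\mathsf{Bool}$ and $\mathsf{Rew}$, and from $\mathsf{Unit}$, by products and function spaces. Base types and $\mathsf{Unit}$ have order 0, products have the larger order of their factors, and $\mathrm o(\sigma\to\tau)=\max(\mathrm o(\sigma)+1,\mathrm o(\tau))$. We call types of order 0 *ground*. We assume that every base type has a constant.

Terms are those of the call-by-value λ-calculus with pairs, conditionals, constants and first-order function symbols, together with $M\mathbin{\mathsf{or}}N$ and $L\cdot M$, where $L:\mathsf{Rew}$. The function symbols include equality at base types, and $+$ and $\le$ on $\mathsf{Rew}$. The second language also has $M+_pN$, and function symbols $\oplus_p$ for convex combinations of rewards. The rest of the vocabulary is arbitrary. A *program* is a closed term. We write $P;L$ for $(\lambda z.L)P$, with $z$ fresh.

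Rewards form a totally ordered commutative monoid $(R,+,0)$ whose addition preserves and reflects the order. In the second language $R$ is also a barycentric algebra, addition distributes over $+_p$, and $+_p$ preserves and reflects the order in each argument for $0<p<1$. Distinct constants have distinct denotations, and we identify the two. The reward constants form a subalgebra $R_0\ne\{0\}$ of $R$. We do not assume that $R_0=R$.

In the second language, call $R$ *additive* if it satisfies
$$(r+x)+_p(s+y)=(r+_ps)+(x+_py).\tag{A}$$
Call it *multiplicative* if it is isomorphic to a convex submonoid of the positive reals under multiplication, with the usual order or its reverse. In that case we set $\epsilon=1$ or $\epsilon=-1$, respectively.

**Lemma 3.1.**

1. *An additive $R$ is a convex cone in a totally ordered real vector space, with the induced operations and order.*
2. *If $R$, as an ordered barycentric algebra, is a real interval, then it is additive or multiplicative.*

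*Proof.* (1) As $R$ is cancellative, it embeds in its totally ordered group of differences $G$. For $p\in[0,1]$ put $pr=r+_p0$. Equation (A) gives $p(r+s)=pr+ps$ and $r+_ps=pr+(1-p)s$. The barycentric laws give $1r=r$ and $p(qr)=(pq)r$. If $0<t=p+q\le1$, then $pr+qr=t(r+_{p/t}r)=tr$. So the action extends to $G$ and to all real scalars, and positive scalars preserve the order.

(2) Translate the interval so that the monoid unit is the real number $0$. The monoid operation is affine in each argument and has unit $0$, so it is $x+y+\kappa xy$ for some real $\kappa$. If $\kappa=0$, then $R$ is additive. Otherwise $x\mapsto1+\kappa x$ turns the operation into multiplication. Its values are positive because the operation is strictly increasing. ∎

### 3.2 Operational and denotational semantics

The ordinary operational semantics uses evaluation contexts $\mathcal E$, and branches at $\mathsf{or}$ and $+_p$. Every program $M$ has a finite transition tree. We call the length of its longest path the *height* of $M$. Omitting the ordinary transitions gives a term $\mathrm{Op}(M)$, built from values by the effect operations [AP23, §3.2].

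The selection semantics $\mathrm{Op_s}(M)$ is a finite distribution of pairs of a reward and a value; in the first language it is a single pair. Write $\rho(M)$ for its expected reward. By [AP23, §§4.3, 5.3], $\mathrm{Op_s}$ is invariant under ordinary transitions, and
$$\begin{aligned}
\mathrm{Op_s}(V)&=\langle0,V\rangle,\\
\mathrm{Op_s}(\mathcal E[c\cdot M])&=c\cdot\mathrm{Op_s}(\mathcal E[M]),\\
\mathrm{Op_s}(\mathcal E[M+_pN])&=\mathrm{Op_s}(\mathcal E[M])+_p\mathrm{Op_s}(\mathcal E[N]),\\
\mathrm{Op_s}(\mathcal E[M\mathbin{\mathsf{or}}N])&=\begin{cases}\mathrm{Op_s}(\mathcal E[M])&\text{if }\rho(\mathcal E[M])\ge\rho(\mathcal E[N]),\\ \mathrm{Op_s}(\mathcal E[N])&\text{otherwise.}\end{cases}
\end{aligned}\tag{3.1}$$
Here $c\cdot{-}$ adds $c$ to every reward. Induction on the height of $P$ gives
$$\rho(\mathcal E[P;L])=\rho(P)+\rho(\mathcal E[L]).\tag{3.2}$$

The auxiliary monad for the first language is $T_0(X)=R\times X$. There are three for the second:

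- $T_1(X)$ consists of the finite distributions on $R\times X$.
- Its quotient $T_2(X)$ retains the distribution on $X$ and the conditional expected reward of each outcome.
- Its quotient $T_3(X)$, used only for additive $R$, retains the distribution on $X$ and the overall expected reward.

If $u\in T(X)$ is represented by $\sum_jp_j\langle r_j,x_j\rangle$, and $\gamma:X\to R$, put
$$u(\gamma)=\sum_jp_j\bigl(r_j+\gamma(x_j)\bigr).$$

Programs of type $\sigma$ denote elements of $S_T[\![\sigma]\!]$, where $S_T(X)=(X\to R)\to T(X)$ and $[\![\sigma\to\tau]\!]=[\![\sigma]\!]\to S_T[\![\tau]\!]$. Values denote constant functions of $\gamma$, and rewards and probabilistic choice act pointwise. If $u=[\![M]\!]\gamma$ and $v=[\![N]\!]\gamma$, then $[\![M\mathbin{\mathsf{or}}N]\!]\gamma$ is $u$ when $u(\gamma)\ge v(\gamma)$, and is $v$ otherwise.

The observation $\mathrm{Ob}_T(M)$ is the image of $\mathrm{Op_s}(M)$ in $T$. We write $M\approx_TN$ if $\mathrm{Ob}_T(C[M])=\mathrm{Ob}_T(C[N])$ for all contexts $C$ of result type $\mathsf{Bool}$. We write $\approx$ for the finest of these equivalences, given by $T_0$ or $T_1$.

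Adequacy states that $[\![M]\!](0)=\mathrm{Ob}_T(M)$ at ground types [AP23, §§4.5, 5.5]. Hence denotational equality implies $\approx_T$. The semantics is *fully abstract* at $\sigma$ if the converse holds for programs of type $\sigma$.

### 3.3 Program equivalences

We use the equational logic of [AP23, §3.5], an extension of Moggi's [Mog89]. It is sound for any valid axioms. It evaluates function symbols on constants, commutes effect operations with evaluation contexts, and proves $M=\mathrm{Op}(M)$.

Let $\mathrm{Bas}_1$ consist of the convex band laws, with $\mathsf{or}$ as product, and
$$0\cdot M=M,\qquad x\cdot(y\cdot M)=(x+y)\cdot M,$$
$$x\cdot(M+_pN)=x\cdot M+_px\cdot N,\qquad x\cdot(M\mathbin{\mathsf{or}}N)=x\cdot M\mathbin{\mathsf{or}}x\cdot N.$$
The systems $\mathrm{Bas}_2$ and $\mathrm{Bas}_3$ add to $\mathrm{Bas}_1$, respectively,
$$x\cdot M+_py\cdot M=(x\oplus_py)\cdot M,\qquad x\cdot M+_py\cdot N=(x\oplus_py)\cdot(M+_pN).$$
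Each $\mathrm{Bas}_i$ is valid for $T_i$ [AP23, §§2.2, 5.7].

The system $\mathrm{Ax}_i$ adds two comparison schemas to $\mathrm{Bas}_i$. Let $M$ and $N$ both have the form $\sum_kp_k\sum_jq_{kj}(x_{kj}\cdot L_k)$, with the same terms $L_k$ and weights $p_k$, where the $x_{kj}$ are variables or constants. Let $\mathbf E(M)$ be the corresponding convex combination of the $x_{kj}$. The schemas are
$$M\mathbin{\mathsf{or}}N=\mathsf{if}\ \mathbf E(M)\ge\mathbf E(N)\ \mathsf{then}\ M\ \mathsf{else}\ N,\tag{C1}$$
$$M\mathbin{\mathsf{or}}P\mathbin{\mathsf{or}}N=\mathsf{if}\ \mathbf E(M)\ge\mathbf E(N)\ \mathsf{then}\ M\mathbin{\mathsf{or}}P\ \mathsf{else}\ P\mathbin{\mathsf{or}}N.\tag{C2}$$
They are valid for additive $R$. Indeed, by (A), the expected reward of $M$ at $\gamma$ is $\mathbf E(M)$ plus a quantity that is the same for $N$.

These are the systems of [AP23, §5.7], with two points of presentation. The law $xyx=xy$ is not listed there, but follows from (C2) with $M=N=0\cdot L$. The law $M+_pM=M$ is missing from their figure, although their description of the system includes all the barycentric laws; we include it.

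For multiplicative $R$ we need different schemas. Let $M$ and $N$ have the form $\sum_jp_j(d_j\cdot L_{k_j})$ over the same terms $L_k$, with constant rewards $d_j$. Using ordinary real arithmetic, put $\omega_M(k)=\sum_{j:\,k_j=k}p_jd_j$. For $i=1,2$, let $\mathrm{Ax}_i^\times$ be $\mathrm{Bas}_i$ together with
$$N\mathbin{\mathsf{or}}M=N\qquad\text{if }\epsilon\omega_M\le\epsilon\omega_N\text{ coordinatewise},\tag{D1}$$
$$M\mathbin{\mathsf{or}}P\mathbin{\mathsf{or}}N=P\mathbin{\mathsf{or}}N\qquad\text{if, moreover, }\omega_M\ne\omega_N.\tag{D2}$$
These are valid because the expected reward of $M$ at $\gamma$ is $\sum_k\omega_M(k)\xi_k$, where $\xi_k>0$ is the expected reward of $L_k$.

## 4. Completeness with probabilities

In Sections 4.1–4.3 we take $T=T_i$, and assume one of the following:

- $R$ is additive, $i\in\{1,2,3\}$, and $\vdash$ is provability from $\mathrm{Ax}_i$;
- $R$ is multiplicative, $i\in\{1,2\}$, and $\vdash$ is provability from $\mathrm{Ax}_i^\times$.

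### 4.1 Lists of lotteries

Fix a ground type. Its programs, modulo provable equality, form a convex band, and we write $\mathsf{or}$ by juxtaposition. Let $X$ be a finite set of values containing the possible results of the programs under discussion, and put $\Gamma=R_0^X$.

A *lottery* is a program $\sum_jp_j(d_j\cdot x_j)$ with $d_j\in R_0$ and $x_j\in X$. It determines an element of $T(X)$. Two lotteries determining the same element are provably equal. For $T_1$, collect the summands with the same reward and value. For $T_2$, collect all those with the same value. For $T_3$, extract a single reward in front of the sum. We identify such lotteries.

A *list* is a nonempty sequence of lotteries, read as their product. The equation $M=\mathrm{Op}(M)$ and the distributive laws make every program provably equal to a list.

A position in a list $A$ *wins* at $\gamma\in\Gamma$ if it is the first whose entry $u$ maximizes $u(\gamma)$. Write $A[\gamma]$ for that entry. This is the denotation of $A$ at any extension of $\gamma$. Thus provably equal lists give the same function $\gamma\mapsto A[\gamma]$.

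The next lemma is essentially the full abstraction argument of [AP23, §5.6], restricted to definable continuations.

**Lemma 4.1.** *If $A\approx_TB$, then $A[\gamma]=B[\gamma]$ for all $\gamma\in\Gamma$.*

*Proof.* For $x_0\in X$, define by cases a function $K$ that sends $x_0$ to $\gamma(x_0)\cdot\mathsf{tt}$ and every other $x\in X$ to $\gamma(x)\cdot\mathsf{ff}$. As $\rho(Ku)=u(\gamma)$ for each lottery $u$, equations (3.1) give $\mathrm{Ob}_T(KA)=\mathrm{Ob}_T(K(A[\gamma]))$.

As $x_0$ varies, the observations of $Ku$ determine $u$. For $T_1$, the probability of $\langle r+\gamma(x_0),\mathsf{tt}\rangle$ is that of $\langle r,x_0\rangle$ in $u$. For $T_2$, we observe the probability of $x_0$, and its conditional expected reward plus $\gamma(x_0)$. For $T_3$, we observe the distribution of values and $u(\gamma)$. In each case cancellation recovers the rewards of $u$. ∎

### 4.2 Deleting alternatives

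For lotteries, write $z\sqsubseteq w$ if $\vdash wz=w$. Write $z\sqsubset w$ if $\vdash zPw=Pw$ for all programs $P$. In the next two lemmas either $A$ or $B$ may be empty.

**Lemma 4.2.** *Suppose that the displayed position of $z$ in $AzB$ wins at no $\gamma\in\Gamma$. Then there is a convex combination $w$ of the entries of $A$ and $B$ such that either*

1. *$z\sqsubset w$; or*
2. *$z\sqsubseteq w$, and the combination gives positive weight to an entry of $A$.*

*Proof.* The hypothesis says that no $\gamma\in\Gamma$ satisfies
$$z(\gamma)>a(\gamma)\quad(a\text{ in }A),\qquad z(\gamma)\ge b(\gamma)\quad(b\text{ in }B).\tag{4.1}$$

Suppose that $R$ is additive. By Lemma 3.1, $R_0$ is a convex cone spanning a nonzero ordered vector space $G_0=R_0-R_0$. We have
$$u(\gamma)=\mathbf E(u)+\sum_x\mu_u(x)\gamma(x),$$
where $\mu_u$ is the distribution of values of $u$. Adding the same element to every coordinate of $\gamma$ does not affect (4.1), and any element of $G_0^X$ can be moved into $\Gamma$ in this way. So (4.1) has no solution in $G_0$.

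Apply Lemma 2.3. The multipliers are not all zero, so we may normalize them to have sum $1$. The resulting combination $w$ satisfies $\mu_w=\mu_z$. Either $\mathbf E(z)<\mathbf E(w)$, or these are equal and an entry of $A$ has positive weight. Grouping summands by value puts $z$ and $w$ in the form required by the comparison schemas. Then (C2) gives the first conclusion, or (C1) gives the second.

Suppose instead that $R$ is multiplicative. As a nontrivial convex submonoid, $R_0$ contains $(0,1]$ or $[1,\infty)$. Every positive vector therefore has a positive multiple in $\Gamma$. By homogeneity, the real system
$$\epsilon(\omega_z-\omega_a)\cdot\gamma>0,\qquad\epsilon(\omega_z-\omega_b)\cdot\gamma\ge0,\qquad\gamma_x>0$$
has no solution.

Apply Lemma 2.3, writing $\lambda$ for the multipliers of the first two groups and $\nu$ for those of the third. If $\lambda=0$, then cancellation of the coefficients forces $\nu=0$, which is impossible. Normalizing $\lambda$, we obtain $w$ with $\epsilon(\omega_w-\omega_z)=\nu\ge0$. If $\nu\ne0$, apply (D2). Otherwise an entry of $A$ has positive weight, and we apply (D1). ∎

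**Lemma 4.3 (Deletion).** *Under the same hypothesis, $\vdash AzB=AB$.*

*Proof.* Take $w$ from Lemma 4.2. By Lemma 2.1(1), both $AB$ and $AzB$ cover $w$. In the first case,
$$AzB=AzBw=ABw=AB.$$
If $B$ is empty, the middle step uses $zw=w$, obtained by taking $P=w$.

In the second case, either $A$ covers $w$, or $w=a+_sb$ with $0<s<1$, where $A$ covers $a$ and $B$ covers $b$. If $A$ covers $w$, then $AzB=AwzB=AwB=AB$. Otherwise,
$$AzB=AazB=AawzB=AawB=AaB=AB.$$
The second and fourth steps use Lemma 2.2, as both $zB$ and $B$ cover $b$. The third uses $z\sqsubseteq w$. ∎

### 4.3 Canonical forms and completeness

The *graph* of a list $A$ has the lotteries $A[\gamma]$, for $\gamma\in\Gamma$, as vertices. It has an edge $u\to v$ between distinct vertices when there is a $\gamma\in\Gamma$ with $A[\gamma]=u$ and $v(\gamma)=u(\gamma)$. An edge thus records a tie won by $u$.

This finite graph depends only on the function $\gamma\mapsto A[\gamma]$, and is unchanged if $X$ is enlarged. We define the *canonical form* $\mathrm{CF}(M)$ to be the graph of any list provably equal to $M$.

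**Lemma 4.4.** *Lists with the same graph are provably equal.*

*Proof.* By Lemma 4.3 we may suppose that every position in both lists wins somewhere. Each list then enumerates the vertices without repetition, with all edges pointing to the right.

If the lists differ, some adjacent entries $u,v$ of the first occur in the opposite order in the second. There is no edge between them. Write the first list as $CuvD$, and put $m=u\diamond v$.

Suppose that $m$ wins at $\gamma$ in $CmuvD$ or in $CmvuD$. Then $m(\gamma)=u(\gamma)\diamond v(\gamma)$ is at least both $u(\gamma)$ and $v(\gamma)$, so all three are equal. Hence $u$ wins at $\gamma$ in $CuvD$, giving an edge $u\to v$, a contradiction. Lemmas 4.3 and 2.1(3) now give
$$CuvD=CmuvD=CmvuD=CvuD.$$
The new list has the same graph, still has all edges pointing to the right, and has one fewer inversion relative to the second list. Repeating the argument completes the proof. ∎

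**Theorem 4.5 (Completeness and full abstraction).** *Let $R$ be additive or multiplicative, with the corresponding axioms and auxiliary monad $T$. For programs $M,N$ of any type of order 0,*
$$\mathrm{CF}(M)=\mathrm{CF}(N)\iff{}\vdash M=N\iff[\![M]\!]=[\![N]\!]\iff M\approx_TN.$$

*Proof.* From left to right, use Lemma 4.4, soundness, and adequacy. If $M\approx_TN$, replace both programs by provably equal lists. By Lemma 4.1 these lists have the same graph. ∎

By Lemma 3.1, the theorem covers every reward structure carried by a real interval. It also covers all additive structures, including non-Archimedean ones such as lexicographically ordered $\mathbb R^n$.

### 4.4 The assumptions on rewards

The comparison schemas are stated to be valid for every $R$ in [AP23, §5.7], but the calculation there uses (A). The first part of the next proposition shows that (A) is necessary. Together with Theorem 4.5, it says that each $\mathrm{Ax}_i$ is complete at order 0 whenever it is sound.

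**Proposition 4.6.**

1. *If (C1) is valid for $T_1$ or $T_2$, then $R$ is additive.*
2. *No proof system that is sound for all reward structures is complete at $\mathsf{Bool}$ for all of them. Moreover, for some $R$ with $R_0\ne R$, full abstraction fails at $\mathsf{Bool}$.*

*Proof.* (1) Only the cases $r\ne s$ and $0<p<1$ of (A) need proof. Put $t=r+_ps$. Assigning these rewards to variables, consider
$$M=r\cdot\mathsf{tt}+_ps\cdot\mathsf{ff},\qquad N=t\cdot\mathsf{tt}+_pt\cdot\mathsf{ff}.$$
Schema (C1) gives $M\mathbin{\mathsf{or}}N=M$ and $N\mathbin{\mathsf{or}}M=N$. Since $M$ and $N$ determine different elements of $T$, their expected rewards must agree at every $\gamma$. This is (A).

(2) Take the multiplicative positive reals as constants, and put $N=4\cdot\mathsf{tt}+_{1/2}4\cdot\mathsf{ff}$. When $R=(0,\infty)$, the equation $N\mathbin{\mathsf{or}}\mathsf{tt}=N$ holds, since $2\gamma(\mathsf{tt})+2\gamma(\mathsf{ff})>\gamma(\mathsf{tt})$.

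Now take the lexicographically ordered product $R'=\mathbb R\times(0,\infty)$, with addition in the first coordinate and multiplication in the second. Interpret each constant $c$ as $(0,c)$. The operational semantics is unchanged, so the two programs remain observationally equivalent. Their denotations differ at the continuation with $\gamma(\mathsf{tt})=(1,1)$ and $\gamma(\mathsf{ff})=(0,1)$. In particular, a system sound for $R'$ cannot prove the equation. ∎

## 5. Higher types

We now consider both languages, with arbitrary $R$ unless stated otherwise.

### 5.1 A context lemma

For programs, write $M\simeq N$ if $\mathrm{Op_s}(\mathcal E[M])=\mathrm{Op_s}(\mathcal E[N])$ for all closed evaluation contexts of result type $\mathsf{Bool}$. The following lemma and its proof adapt the standard argument of Mason and Talcott [MT91].

We use terms whose only free variable $h$ has function type, and count $h$ as a value. Such a term is either a value, an evaluation context containing a redex, or of the form $\mathcal E[hV]$.

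**Lemma 5.1.** *Let $U=\lambda x.M$ and $U'=\lambda x.N$ be closed. If $M[V/x]\simeq N[V/x]$ for every closed value $V$, then $U\approx U'$. Consequently, $\simeq$ implies $\approx$.*

*Proof.* We show that $\mathrm{Op_s}(P[U/h])=\mathrm{Op_s}(P[U'/h])$ for all boolean terms $P$, by induction on the height of $P[U/h]$.

If $P$ is a value, it is a constant. If it has a redex in evaluation position, both instances make corresponding transitions, and we use (3.1) and the induction hypothesis.

Otherwise $P=\mathcal E[hV]$. Put $P'=\mathcal E[M[V/x]]$. As $P[U/h]\to P'[U/h]$, the induction hypothesis gives $\mathrm{Op_s}(P[U/h])=\mathrm{Op_s}(P'[U'/h])$. Writing $\mathcal E'$ and $V'$ for the instances with $U'$, we have
$$P'[U'/h]=\mathcal E'[M[V'/x]],\qquad P[U'/h]\to\mathcal E'[N[V'/x]].$$
The assumption finishes this case.

For the last assertion, abstract a dummy variable of type $\mathsf{Unit}$, and note that $C[M]$ and $C[(\lambda x.M)\ast]$ have the same denotation. ∎

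### 5.2 Probes

Put $\mathsf{TF}=\mathsf{tt}\mathbin{\mathsf{or}}\mathsf{ff}$ and $\mathsf{FT}=\mathsf{ff}\mathbin{\mathsf{or}}\mathsf{tt}$. These give equal optimal rewards in every evaluation context, but different results in the empty one. Let
$$\theta=\bigl(\mathsf{Rew}\times(\mathsf{Unit}\to\mathsf{Unit})\bigr)\to\mathsf{Bool}.$$

A *probe* with *profile* $w$ is a closed value $\lambda z.(D;Z)$ of type $\theta$, where $Z$ is $\mathsf{TF}$ or $\mathsf{FT}$, such that
$$\rho(D[\langle c,t\rangle/z])=w(c,\rho(t\,\ast))$$
for all closed values $c,t$. A *flat probe* has the same form but type $\mathsf{Rew}\to\mathsf{Bool}$, and satisfies $\rho(D[c/z])=w(c)$.

Consider formal expressions in an unknown profile $w$:
$$e::=0\mid c+e\mid e+_pe\mid\max(e,e)\mid w(c,e)+e.$$
For flat probes the last clause is $w(c)+e$. In the first language the clause for $+_p$ is absent.

**Lemma 5.2.** *For every term $P$ of ground type with at most one free variable $h:\theta$, there is an expression $e$ such that $\rho(P[W/h])=e(w)$ for all probes $W$ with profile $w$. The same holds for flat probes.*

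*Proof.* Use induction on the height of $P[W^\circ/h]$, where $W^\circ=\lambda z.((\mathsf{snd}\,z)\ast;\mathsf{TF})$. Values and redexes are handled by (3.1). If $P=\mathcal E[h\langle c,t\rangle]$, then (3.1) and (3.2) give, after substitution of any probe,
$$\rho(P)=w(c,\rho(t\,\ast))+\max\bigl(\rho(\mathcal E[\mathsf{tt}]),\rho(\mathcal E[\mathsf{ff}])\bigr).$$
After substitution of $W^\circ$, the term $P$ reduces in at least one step to $\mathcal E[t\,\ast;\mathsf{TF}]$. This program can follow every transition sequence of $t\,\ast$, and can reach both $\mathcal E[\mathsf{tt}]$ and $\mathcal E[\mathsf{ff}]$. So the induction hypothesis applies to all three terms.

For flat probes, use $W^\circ=\lambda z.(\ast;\mathsf{TF})$ and omit $t$. ∎

### 5.3 Full abstraction

**Theorem 5.3.** *For either language, any $R$, and any of the auxiliary monads, full abstraction fails at every type of positive order. Hence, in the first language, and in the second with additive or multiplicative rewards, it holds at a type exactly when that type has order 0.*

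*Proof.* A type of positive order is a product, possibly with one factor, having a factor $\tau\to\tau'$. Every type has a closed value; choose one, $V'$, of type $\tau'$. Let $V$ be a value whose component in the chosen factor is $\lambda x.(h\,0;V')$, where $h:\mathsf{Rew}\to\mathsf{Bool}$, and whose other components are closed. For $c\in R_0$, obtain $V_c$ by substituting for $h$ the flat probe $\lambda z.(c\cdot\ast;\mathsf{TF})$.

Choose constants $l<r$. Expressions are monotone in a flat profile, so Lemma 5.2 gives $\rho(\mathcal E[V_r])\ge\rho(\mathcal E[V_l])$ for every $\mathcal E$ of result type $\mathsf{Bool}$. As ties go to the left, $V_r\mathbin{\mathsf{or}}V_l\simeq V_r$. By Lemma 5.1 these programs are observationally equivalent.

However, $V_l$ and $V_r$ denote different elements, since applying their chosen components yields different rewards. At a continuation that strictly prefers $V_l$, the two programs have different denotations.

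The positive assertion at order 0 is [AP23, §4.6] for the first language, and Theorem 4.5 for the second. ∎

Abstracting a dummy variable gives counterexamples that are values, for instance of the order 1 type $\mathsf{Unit}\to(\mathsf{Unit}\to\mathsf{Unit})$. So the remarks in [AP23, §§4.6, 5.6] on full abstraction for values of order 1 must be restricted to functions with ground results.

### 5.4 Undecidability

A *system* in unknowns $n_1,\dots,n_m$ is a finite set of equations of the forms
$$n_i=a\quad(a\in\mathbb N),\qquad n_i+n_j=n_k,\qquad n_in_j=n_k.$$
Every recursively enumerable set is Diophantine [Mat93]. Take a polynomial defining a complete such set, name its intermediate results, and fix its parameter by one equation. This gives a fixed $m$ for which the systems without a solution in $\mathbb N^m$ do not form a recursively enumerable set.

Our two reductions share a construction. It uses a parameter $x$ of ground type and an effect-free boolean *guard* $\mathit{ok}(x)$. It also uses a *base* $(c_0,W_0)$ and a nonempty finite family of *tests* $(c_t,W_t)$. For each value of $x$, the $c$'s are rewards and the $W$'s are probes, either all flat or all of type $\theta$. The base probe ends in $\mathsf{TF}$, and the test probes end in $\mathsf{FT}$.

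Let $Q$ be the choice, in any fixed order, among the terms $c_t\cdot W_t$. Put
$$U=\lambda x.\ \mathsf{if}\ \mathit{ok}(x)\ \mathsf{then}\ (c_0\cdot W_0\mathbin{\mathsf{or}}Q)\ \mathsf{else}\ Q,\qquad U'=\lambda x.Q.$$
Say that a parameter value and a closed evaluation context $\mathcal E$ of result type $\mathsf{Bool}$ *pass* if the guard is true and, for every test,
$$c_t+\rho(\mathcal E[W_t])\le c_0+\rho(\mathcal E[W_0]).\tag{5.1}$$

**Lemma 5.4.** *If no pair passes, then $U\approx U'$. If a pair passes with $\mathcal E=(\lambda h.(L;hV))[\ ]$, for a term $L$ and a closed value $V$, then $U\not\approx_TU'$ for every $T$.*

*Proof.* If no pair passes, the body of $U$ selects $Q$ for every parameter value and evaluation context. Apply Lemma 5.1.

In the second case, $\mathcal E[Ux]$ selects $W_0$. Its last action is to evaluate $\mathsf{TF}$ in the empty context, so it returns $\mathsf{tt}$ with certainty. Similarly, $\mathcal E[U'x]$ returns $\mathsf{ff}$ with certainty. ∎

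Suppose that a pair passes, and apply Lemma 5.2 to $\mathcal E[h]$. Replace each maximum in the resulting expression $e$ by an argument attaining it at the base profile $w_0$. This gives an expression $e'$ without maxima, with $e'(w_0)=e(w_0)$. All profiles below are flat or increasing in their second argument, so $e'(w_t)\le e(w_t)$. Therefore
$$c_t+e'(w_t)\le c_0+e'(w_0)\qquad\text{for every test}.\tag{5.2}$$

The programs constructed below use only finitely many primitives, so questions of recursive enumerability make sense for them. Contexts may use the entire language.

**Theorem 5.5.** *Consider the first language with any $R$, or the second with multiplicative $R$ and $\epsilon=1$. Observational equivalence is not recursively enumerable at the order 1 type*
$$\mathsf{Rew}^m\to(\mathsf{Rew}\to\mathsf{Bool}).$$

*Proof.* Given a system, we construct $U,U'$ that are equivalent exactly when it has no solution. We write the reward monoid additively and calculate in its group of differences, which is totally ordered and hence torsion-free. Fix a constant $d\ne0$. The constants $\underline i=i\,d$, for $i=0,\dots,m$, are distinct.

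The parameter is $(x_1,\dots,x_m)$. The guard checks $x_i=a\,d$ and $x_i+x_j=x_k$ for the corresponding equations of the system. Put $b=d+x_1+\dots+x_m$. The base has $c_0=b$ and constant flat profile $b$.

Consider the triples $(i,u,v)$ of the following two kinds:

- $(i,d,x_i)$, for $1\le i\le m$;
- $(i,x_j,x_k)$, for each equation $n_in_j=n_k$.

For each triple and each sign, include the test
$$c_t=b\mp v,\qquad w_t(\underline i)=b\pm u,\qquad w_t(c)=b\quad(c\ne\underline i).$$
These rewards are programmable without subtraction, as $u$ and $v$ are summands of $b$.

Given a solution, take $x_i=n_id$. Let $L$ call $h\,\underline i$ exactly $n_i$ times for each $i$, and let $V=\underline0$. The guard holds, and the two sides of (5.1) differ by $\pm(n_iu-v)=0$. By Lemma 5.4, $U\not\approx_TU'$.

Conversely, suppose that a pair passes. We find natural numbers $n_i$ such that $n_iu=v$ for every triple.

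In the first language, $e'(w)=q+\sum_cN_c\,w(c)$, a finite sum with natural coefficients. Put $n_i=N_{\underline i}$. For each triple, the two inequalities (5.2) give $n_iu=v$.

In the second language, switching to ordinary real arithmetic,
$$e'(w)=\sum_\alpha q_\alpha\prod_cw(c)^{N_{\alpha,c}},\qquad q_\alpha>0.$$
Give each $\alpha$ a probability proportional to its summand at $w_0$. The two inequalities for $(i,u,v)$ say that both $u^{N_{\alpha,\underline i}}/v$ and its reciprocal have expectation at most $1$. Since $\xi+1/\xi\ge2$, with equality only at $\xi=1$, we have $u^{N_{\alpha,\underline i}}=v$ for every $\alpha$. Fix one $\alpha$ and put $n_i=N_{\alpha,\underline i}$. In additive notation, we again have $n_iu=v$.

In both cases the first kind of triple gives $x_i=n_id$. The second kind gives the product equations, and the guard gives the others. So if the system has no solution, no pair passes, and $U\approx U'$. ∎

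With additive rewards and probabilities, a context can make a nonintegral expected number of calls, so this reduction does not apply. We recover integers from the depth of nested calls.

**Theorem 5.6.** *Consider the second language with the reals under addition, and with constants $1$ and $-1$. For $i=1,2,3$, the relation $\approx_{T_i}$ is not recursively enumerable at the order 2 type $\mathsf{Rew}^{6m}\to\theta$.*

*Proof.* The parameters are $x_i,y_i,z_i$, for $1\le i\le m$, and a further parameter for the negative of each. The guard checks these negatives, and checks that the $x_i$ satisfy the linear equations of the system. The base has $c_0=0$ and $w_0(c,\xi)=\xi$.

A test is specified by an index $i$, a function $f$, and rewards $r,v$. It has $c_t=-v$ and
$$w_t(i,\xi)=f(\xi),\qquad w_t(-i,\xi)=\xi+r,\qquad w_t(c,\xi)=\xi\quad(c\ne\pm i).$$
For each $i$ we include the following tests, taking the signs in a row together. Row (h) is included for each equation $n_in_j=n_k$.

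| | $f(\xi)$ | $r$ | $v$ |
|---|---|---|---|
| (a) | $\max(\xi/2,\,2\xi)$ | $0$ | $0$ |
| (b) | $\xi$ | $\pm1$ | $\pm1$ |
| (c) | $2\xi$ | $\pm1$ | $\pm y_i$ |
| (d) | $2\xi$ | $\pm y_i$ | $\pm z_i$ |
| (e) | $4\xi$ | $1$ | $z_i$ |
| (f) | $\max((\xi+1)/2,\,2\xi-1)$ | $1$ | $1$ |
| (g) | $\xi\pm1$ | $0$ | $\pm x_i$ |
| (h) | $\xi\pm x_j$ | $0$ | $\pm x_k$ |

These profiles are programmable. If $P:\mathsf{Unit}$ has optimal reward $\xi$, then $P;P$, $P+_{1/2}\ast$ and $a\cdot P$ have optimal rewards $2\xi$, $\xi/2$ and $\xi+a$. Choice gives maxima.

Given a solution, take $x_i=n_i$, $y_i=2^{n_i}$ and $z_i=4^{n_i}$. Define
$$L_{i,0}=h\langle-i,\lambda u.\ast\rangle;\ast,\qquad L_{i,n+1}=h\langle i,\lambda u.L_{i,n}\rangle;\ast.$$
Take $L=L_{1,n_1};\dots;L_{m,n_m}$ and $V=\langle0,\lambda u.\ast\rangle$. Then $\rho(\mathcal E[W_0])=0$, and $\rho(\mathcal E[W_t])=f^{n_i}(r)=v$ for every test, where $f^{n_i}$ is the iterate. The pair passes, so $U$ and $U'$ are inequivalent.

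Conversely, suppose that a pair passes, and fix $i$. On profiles of the above shape, $e'$ has the recursive form
$$g(f,r)=q+\ell r+\sum_\alpha\lambda_\alpha f\bigl(g_\alpha(f,r)\bigr),$$
where $q$ is real, $\ell\ge0$, $\lambda_\alpha>0$, and each $g_\alpha$ has the same form. This follows by induction on $e'$.

View $g$ as a finite rooted tree. A node $\nu$ has an expression $g_\nu$, coefficients $q_\nu,\ell_\nu$, and a depth $D_\nu$. Let $\Lambda_\nu$ be the product of the $\lambda$'s on the path to $\nu$, and put $\mu_\nu=\Lambda_\nu\ell_\nu$. The inequalities (5.2) become
$$g(f,r)\le g(\mathrm{id},0)+v.$$

We use the following observation. Suppose that $f$ is strictly increasing and $f(\xi)\ge\xi$, with equality only at $\xi_0$. Then $g(f,r)\ge g(\mathrm{id},r)$, and equality forces $g_\nu(\mathrm{id},r)=\xi_0$ at every node other than the root. This follows by induction from
$$f\bigl(g_\alpha(f,r)\bigr)\ge f\bigl(g_\alpha(\mathrm{id},r)\bigr)\ge g_\alpha(\mathrm{id},r).$$

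By this observation, test (a) gives $g_\nu(\mathrm{id},0)=0$ away from the root. Hence $q_\nu=0$ there, and $g(\mathrm{id},0)=q$. It follows that
$$g(s\cdot\mathrm{id},r)=q+r\sum_\nu\mu_\nu s^{D_\nu}.$$
Tests (b) show that $\mu$ is a probability distribution on the nodes. With respect to it, tests (c), (d) and (e) give
$$\mathbb E[2^D]=y_i,\qquad z_i=y_i^2,\qquad\mathbb E[4^D]\le z_i.$$
So $2^D$ has variance zero, and $D$ is almost surely a fixed natural number $n_i$.

Test (f) says that $g(f,1)\le q+1=g(\mathrm{id},1)$. By the observation, $g_\nu(\mathrm{id},1)=1$ away from the root. Multiplying by $\Lambda_\nu$ shows that $\Lambda_\nu$ is the total $\mu$-mass of the subtree at $\nu$. Summing over these nodes gives
$$\sum_{\nu\ne\mathrm{root}}\Lambda_\nu=\mathbb E[D]=n_i.$$
Therefore $g(\mathrm{id}+a,0)=q+n_ia$ for every real $a$. Tests (g) now give $x_i=n_i$, and tests (h) give $n_ix_j=x_k$.

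As $i$ was arbitrary, these equations and the guard show that $(n_1,\dots,n_m)$ solves the system. So if there is no solution, no pair passes, and Lemma 5.4 gives $U\approx U'$. ∎

In the settings of Theorems 5.5 and 5.6, it follows that no proof system with a recursively enumerable set of theorems is sound and complete for observational equivalence at the indicated types.

## 6. Conclusion

At order 0, optimizing choice with probabilities has a complete equational theory. A program is determined by the lotteries it can select and by which of them win ties. The insertion law, with linear duality, turns this description into equational proofs.

At higher types the selection monad admits continuations that no context can express, and full abstraction fails. General constructions of fully abstract models for effectful calculi are known [KKS22]. Theorems 5.5 and 5.6 show that, in their settings, equality of program denotations in any fully abstract model is not recursively enumerable. This is analogous to Loader's undecidability theorem for finitary PCF [Loa01], although our programs all terminate and our reductions exploit the accumulation of rewards.

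Two questions remain open here. For the probabilistic language with additive real rewards and the minimal vocabulary, we have not determined whether observational equivalence is effectively axiomatizable at order 1. For reward structures that are neither additive nor multiplicative, we have not given complete axioms. Proposition 4.6 shows that such axioms must depend on the structure, and the proof of Theorem 4.5 reduces the task to deriving the deletion lemma.
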